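\documentclass[prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Independent interactions and total momentum in Doubly Special Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that, if doubly special relativity deforms only independent interactions of elementary particles, the dispersion relation must be that of special relativity. We prove that the conservation laws cannot be deformed either, provided three particles have a conserved total momentum of any form. The main step needs neither Lorentz invariance nor a group law: such a total momentum is always a function of a sum of one-particle terms. For four or more particles, though not for three, the same is true of every conserved quantity. In the $\kappa$-Poincar\'e model proposed for this scenario, a mixed system of elementary and composite particles conserves nothing, and energy is lost in every collision between the two kinds. An estimate of this loss in the Sun places the scale of that model above the Planck energy.
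\end{abstract}

\maketitle

\section{Introduction}

This work asks how much of a deformation of special relativity (SR) survives when distant interactions are required to be independent. That requirement, the cluster property, underlies relativistic quantum field theory~\cite{Weinberg}, and it is what allows one to describe an experiment without describing the rest of the Universe.

Doubly special relativity (DSR)~\cite{GAC} introduces an energy scale $\Lambda$ in the kinematics while keeping a relativity principle. The scale may enter the dispersion relation and the composition $p\oplus q$ of momenta. Some models are SR written in nonlinear variables~\cite{JudesVisser}. Since a change of variables can always restore the usual dispersion relation, a true deformation has to be sought in systems of several particles~\cite{Shabir}.

Two difficulties appear in such systems. A nonlinear composition gives large corrections for macroscopic bodies, which is the soccer-ball problem~\cite{Hossenfelder}. Moreover, the conservation of a total momentum such as $p\oplus q\oplus k$ can make a collision depend on a particle that takes no part in it, which is the spectator problem~\cite{Mazon,Gubitosi,Cluster}.

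Carmona, Cort\'es, Relancio and Reyes~\cite{CCRR} proposed to remove both difficulties by deforming only the interactions of elementary particles, each interaction being independent of all the others. Composite particles obey SR. For the scattering of an elementary particle ($p\to p'$) on a composite one ($P\to P'$) they suggested
\begin{equation}
P-P'\,=\,p'\oplus\hat p\,,
\label{eq:mixed}
\end{equation}
where $\hat p$ is the antipode of $p$. From the linear transformation of the left-hand side they concluded that the dispersion relation is undeformed. The composition law could still be deformed, with $\Lambda$ as low as a TeV. This scenario has since been used to compute the absorption of gamma rays~\cite{Absorption}, and a field theory with linear Lorentz invariance has been built on Snyder kinematics~\cite{Nonlocal}.

The proposal leaves open whether a system of more than two particles has a total momentum, that is, a conserved generator of translations. Particular models suggest an obstruction. Some loop processes in relative locality change the total momentum~\cite{Banburski}, and three oscillators in a noncommutative space need a three-body potential in order to conserve certain deformed charges~\cite{Fabiano} (see also~\cite{Moia}). These studies start from given composition laws, so they do not exclude a better choice of the two-body law or of the total momentum.

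Here we settle the question for arbitrary analytic collision laws close to those of SR. In Sec.~\ref{sec:main} we determine all the conserved quantities of a system of independently colliding particles. We then extend the conclusion of Ref.~\cite{CCRR} from the dispersion relation to the whole kinematics: either it is exactly that of SR, or some system of three particles has no total momentum. Section~\ref{sec:effects} describes the second alternative and its observable effects, and Sec.~\ref{sec:summary} is a summary. The proofs of the theorems and the details of the $\kappa$-Poincar\'e model are in the appendices.

\section{Independent interactions as a constraint on DSR}
\label{sec:main}

\subsection{Kinematics of independent collisions}

We describe particle $i$ by a point $x_i$ of its mass shell $M_i$, with tangent space $T_i$. We treat $M_i$ as an abstract connected and simply connected three-dimensional manifold, so that no momentum variables or dispersion relation are chosen. All manifolds and functions are real analytic, and ``generic'' means on a dense open set.

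The elastic collisions $(x_i,x_j)\to(x_i',x_j')$ of a pair are subject to four conditions and form a connected eight-dimensional manifold $C_{ij}$. The \emph{cluster property} states that $C_{ij}$ does not depend on the other particles, whose momenta are left unchanged. We do not assume that $C_{ij}$ comes from a composition law, nor that it is symmetric between initial and final states. If there are several channels, $C_{ij}$ is one containing forward scattering. The remaining channels, and inelastic processes, are treated in Corollary~\ref{cor:all}.

We assume the following regularity condition for every ordered pair.
\begin{itemize}
\item[(R)] Outside a closed submanifold of $M_i\times M_j$ of codimension at least two, the final states near forward scattering form a surface through $(x_i,x_j)$ that depends analytically on this point. Its tangent plane $D_{ij}\subset T_i\oplus T_j$ projects onto a plane in $T_i$. For every $x_i$, these planes span $T_i$ as $x_j$ runs over any nonempty open set.
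\end{itemize}
Thus $D_{ij}$ is the plane of small-angle deflections. Let $\omega_{ij}$ be a nonzero covector on $T_i$, depending on $(x_i,x_j)$, whose kernel is the projection of $D_{ij}$. We also assume that, at \emph{some} configuration of each system considered, the following hold for all distinct $i,j,k$.
\begin{itemize}
\item[(N1)] The covectors $\omega_{ij}$ and $\omega_{ik}$ are linearly independent.
\item[(N2)] $(\partial_v\omega_{ij})(u)\neq0$ for every nonzero $(u,v)\in D_{ij}$.
\item[(N3)] The form $\omega_{ij}$ and its first and second Lie derivatives along vector fields in $D_{ij}$ span a space of dimension at least four.
\end{itemize}
These conditions do not depend on the normalization of $\omega_{ij}$.

Let us check them in SR, for massive or massless particles. Unless $p_i$ and $p_j$ are parallel,
\begin{equation}
D_{ij}=\{(k,-k):\ k\cdot p_i=k\cdot p_j=0\}\,,\qquad \omega_{ij}=p_j\cdot dp_i=p_j\cdot dK\,,\qquad K=p_i+p_j\,,
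\end{equation}
and (R) holds. Condition (N1) says that $p_i,p_j,p_k$ are linearly independent. Condition (N2) says that $k^2\neq0$, which is true because $k$ is orthogonal to the timelike vector $K$. For a vector field $Z$ in $D_{ij}$ one has $\mathcal L_Z\omega_{ij}=Z(p_j)\cdot dK$. In the center-of-mass frame $\vec p_j$ moves on a sphere at fixed positive energy, so $p_j$ and its first two derivatives span $\R^4$, which is (N3).

Conditions (N1)--(N3) are open. They therefore hold, for large enough $\Lambda$, in any kinematics that tends smoothly to SR as $\Lambda\to\infty$. Near such a configuration (R) is automatic, and we assume it globally only to extend the conclusions to all energies. No expansion in $1/\Lambda$ is made in the theorems.

\subsection{Conserved quantities of a system of particles}

A function $F(x_1,\dots,x_N)$ is \emph{conserved} if no collision in any $C_{ij}$ changes it. It is an \emph{invariant} if $dF$ vanishes on every $D_{ij}$, that is, if it is conserved to first order in the scattering angle. Every conserved quantity is an invariant. A function is \emph{additive} if it has the form $\sum_i f_i(x_i)$. By a \emph{total momentum} we mean any four functionally independent conserved quantities, with no requirement on their form or transformation law.

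\begin{theorem}
\label{th:additive}
Consider $N\geq2$ particles, of equal or different types, with independent collisions as above.
\begin{enumerate}
\item[(i)] Up to constants, the additive conserved quantities form a vector space of dimension $r\leq4$. The elements of a basis
\begin{equation}
\Sigma=\sum_i\pi_i(x_i)\,,\qquad \pi_i:M_i\to\R^r\,,
\end{equation}
are functionally independent.
\item[(ii)] If $N=3$ and there is a total momentum, then $r=4$ and the total momentum is a function of $\Sigma$.
\item[(iii)] If $N\geq4$, every conserved quantity is a function of $\Sigma$. This can fail for $N=3$.
\end{enumerate}
The same statements hold for invariants in place of conserved quantities.
\end{theorem}

Functional dependence is meant locally, near generic configurations. The proof is in Appendix~\ref{app:additive}. Statement (ii) shows that the spectator problem is not caused by a poor choice of ordering or bracketing. No three-particle composition law is free of it, unless it is the ordinary sum in other variables.

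The idea that separability in overlapping pairs of variables forces additivity comes from utility theory~\cite{Debreu,Gorman}, and has relatives in web geometry~\cite{Goldberg} and in the abelian group configuration theorem~\cite{CPS}. In those results each variable has enough freedom to move the total in every direction. They do not apply to (ii), because an on-shell momentum has three components and the total momentum has four. The curvature condition (N2) makes up for the missing direction. In (iii), separability is not given and has to be derived. Statement (i) generalizes the classical uniqueness of collision invariants~\cite{Cercignani}. We also note that additivity on multiparticle states is a hypothesis of the Coleman--Mandula theorem~\cite{CM}, whereas here it is the conclusion.

The theorem also determines which states a system can reach.

\begin{corollary}
\label{cor:reach}
Let $N\geq4$. From a generic configuration satisfying (N1)--(N3), finite sequences of allowed collisions lead arbitrarily close to every nearby configuration with the same values of the additive invariants.
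\end{corollary}

Indeed, near a generic point the vector fields in the $D_{ij}$ and their iterated commutators span an integrable distribution of constant rank. Its first integrals are the invariants. By the theorem, whose proof applies to locally defined functions, its leaves are the level sets of the additive invariants. By Chow's theorem~\cite{Chow}, nearby points of a leaf are joined by a finite chain of integral curves of vector fields in the $D_{ij}$. Each such curve is a limit of sequences of small-angle collisions, by the convergence of Euler's method.

\subsection{Dispersion relation and conservation laws in the presence of composite particles}

We now add the two remaining ingredients of Ref.~\cite{CCRR}, in a weaker form.
\begin{itemize}
\item[(C)] There is a type $c$ of composite particle, with momentum $P$ on a massive shell of SR, whose mutual collisions conserve $P_1+P_2$.
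\item[(L)] For every type $a$ and every Lorentz generator $J$, there is an infinitesimal transformation of the allowed collisions $(x,P)\to(x',P')$, that is, a vector field on $C_{ac}$, with $\delta P=JP$ and $\delta P'=JP'$. Either $\delta x$ depends only on the initial state, or $\delta x'$ depends only on the final state.
\end{itemize}
The mixed collisions need not have the form~\eqref{eq:mixed}. The transformation of particle $a$ may be nonlinear and may depend on other momenta in the collision, as it does in $\kappa$-Poincar\'e.

\begin{theorem}
\label{th:SR}
Assume (C) and (L), and suppose that every system of three particles has a total momentum. Then there are unique momentum variables $\pi_a:M_a\to\R^4$, generically of rank three and with $\pi_c=P$, such that
\begin{equation}
\pi_a^2=m_a^2\,,\qquad \pi_a(x)+\pi_b(y)=\pi_a(x')+\pi_b(y')\quad\text{on }C_{ab}\,,
\label{eq:SR}
\end{equation}
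for all types $a,b$, with constants $m_a^2$. The transformations in (L) act on these variables linearly, $\delta\pi_a=J\pi_a$.
\end{theorem}

The proof is in Appendix~\ref{app:SR}. Hypothesis (L) is needed, since an additive law with any dispersion relation has a total momentum. The total momentum is also needed, as the model of Sec.~\ref{sec:effects} shows.

One might hope to keep a deformation in other processes, such as pair production. Consider any channel $A\to B$, whose allowed momenta form a connected manifold, and add two composite spectators with different velocities.

\begin{corollary}
\label{cor:all}
Under the hypotheses of Theorem~\ref{th:SR}, suppose that the initial and final systems, spectators included, have total momenta $\mathcal P_A$ and $\mathcal P_B$ that agree on the channel for all momenta of the spectators and have rank four at some such point. Then $\sum_B\pi-\sum_A\pi$ is constant on the channel. It vanishes if the channel is invariant under $\delta\pi=J\pi$.
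\end{corollary}

To prove this, note that a system has at most four independent conserved quantities, and that $\sum\pi$ provides four. Hence $d\mathcal P_A=G_A\,d(\sum_A\pi+P_1+P_2)$ with a matrix $G_A$ that is invertible near the given point, and likewise for $B$. Varying the spectators in $\mathcal P_A=\mathcal P_B$ gives $G_A=G_B$. Varying the point of the channel then gives $d\sum_A\pi=d\sum_B\pi$ on an open set, and so on the whole channel. Finally, a constant vector annihilated by all the $J$ is zero.

Thus no threshold or other kinematic relation can depend on $\Lambda$, once it is written in terms of the masses $m_a$ and of the momenta $\pi_a$ measured by the recoil of composite bodies.

\section{Observable effects of the loss of the total momentum}
\label{sec:effects}

A true deformation with independent interactions must give up the total momentum. Theorem~\ref{th:additive} reduces the question of what is still conserved to a two-body calculation. In a rotationally invariant kinematics, the additive invariants consist of at most one scalar and one vector (Appendix~\ref{app:kappa}). A kinematics without a total momentum therefore loses the conservation of energy, of spatial momentum, or of both.

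Consider the classical basis of $\kappa$-Poincar\'e~\cite{Borowiec}, used in Refs.~\cite{CCRR,Absorption}:
\begin{equation}
(p\oplus q)_0=p_0\Pi(q)+\frac{q_0+\vec p\cdot\vec q/\Lambda}{\Pi(p)}\,,\qquad
(p\oplus q)_i=p_i\Pi(q)+q_i\,,\qquad
\Pi(p)=\frac{p_0}{\Lambda}+\sqrt{1+\frac{p^2}{\Lambda^2}}\,.
\label{eq:kappa}
\end{equation}
We take $\Lambda>0$ large enough for (N1)--(N3) to hold. Appendix~\ref{app:kappa} shows that the only additive invariant of the collisions $p\oplus q=p'\oplus q'$ is the familiar energy of the bicrossproduct basis, $\Lambda\ln\Pi(p)+\Lambda\ln\Pi(q)$. Hence no system of three or more particles containing such a pair has a total momentum, \emph{whatever law is adopted for the mixed collisions}. By Corollary~\ref{cor:reach}, the kinematics allows four isolated elementary particles to approach any nearby momenta with the same energy, so that they can accelerate as a whole.

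With the mixed law~\eqref{eq:mixed}, energy is lost as well. The quantity
\begin{equation}
\mathcal E=\sum_{\text{composite}}P_0+\Lambda\sum_{\text{elementary}}\ln\Pi(p)
\end{equation}
is conserved in collisions of two elementary or two composite particles. In a mixed collision of an elementary particle of mass $m$, it changes by exactly
\begin{equation}
\Delta\mathcal E=-\Lambda\,(z-1-\ln z)-\frac{p\cdot p'-m^2}{\Lambda\,\Pi(p)\,\Pi(p')}\,,\qquad z=\frac{\Pi(p')}{\Pi(p)}\,.
\label{eq:loss}
\end{equation}
For the other ordering, $P-P'=\hat p\oplus p'$, the same formula holds without the factor $\Pi(p)\Pi(p')$. In both cases $\Delta\mathcal E<0$ unless $p'=p$, so an average over the orderings does not remove the effect.

The loss is of second order in $p'-p$. Thus $\mathcal E$ is an invariant, and it is the only additive one, because an additive invariant is determined by its restriction to one pair. Since it is not conserved, Theorem~\ref{th:additive} shows that \emph{a system of four or more particles, with at least two elementary and one composite, has no nonconstant conserved quantity}.

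Because the loss has a definite sign, it accumulates with the number of collisions. This is an amplification mechanism, although free propagation is undeformed. We give an order-of-magnitude estimate, which goes beyond kinematics in assuming binary collisions with the usual cross section at leading order in $1/\Lambda$. A slow electron that transfers a momentum $\vec q$ to a proton gives $\Delta\mathcal E\simeq-\vec q^{\,2}/2\Lambda$. For Rutherford scattering, $\int\vec q^{\,2}d\sigma=8\pi\alpha^2L_C/v^2$, where $L_C$ is the Coulomb logarithm. A plasma at temperature $T$ then loses a power per unit volume
\begin{equation}
w\simeq\frac{4\pi\alpha^2L_C\,n_en_p}{\Lambda}\sqrt{\frac{2m_e}{\pi T}}\,.
\end{equation}
For the solar core we take a radius $0.2R_\odot$, $T=1$~keV, and the conservative values $n_e=n_p=10^{25}\,\text{cm}^{-3}$ and $L_C=1$. The total loss is about $(7\times10^{25}\,\text{GeV}/\Lambda)\,L_\odot$. The standard requirement that an anomalous loss not exceed the solar luminosity~\cite{Raffelt} gives
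\begin{equation}
\Lambda\gtrsim10^{25}\ \text{GeV}\,.
\end{equation}
This is twenty-two orders of magnitude above the bound of Ref.~\cite{CCRR}, and six above the Planck energy. Unlike the loss of the total momentum, it is specific to the law~\eqref{eq:mixed}, which was offered there as one possibility.

\section{Summary}
\label{sec:summary}

When collisions are independent of spectators, every conserved quantity of four or more particles is a function of at most four additive ones, and three particles suffice to make a total momentum additive. If composite particles obey SR and a relativity principle holds, the existence of a total momentum then fixes the dispersion relation, the Lorentz transformations and the conservation laws to be those of SR.

Restricting DSR to independent interactions of elementary particles therefore has a definite cost: a nontrivial deformation leaves some isolated system of three particles without a conserved four-momentum. Our argument is kinematical, and it concerns quantities that depend only on the momenta of the particles. It leaves open theories in which an additional degree of freedom carries the missing momentum, and theories that accept a dependence on spectators.

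\appendix

\section{Additivity of the conserved quantities}
\label{app:additive}

We work in a product $U=\prod_iU_i$ of small coordinate balls on which (N1)--(N3) hold, and replace it by a smaller one when needed. Tangent vectors are taken with constant components, and $d_iF$, $d_{ij}F$ denote partial differentials. Two facts follow from the definitions.
\begin{itemize}
\item[(F1)] A covector on $T_i\oplus T_j$ that annihilates $D_{ij}$ and has no $j$ component is a multiple of $\omega_{ij}$.
\item[(F2)] A covector that annihilates all the planes $D_{kl}$ is determined by its components along any two particles $i,j$. Indeed, if these vanish, its $k$ component is a multiple of both $\omega_{ki}$ and $\omega_{kj}$, and so is zero by (N1).
\end{itemize}
The annihilator of $D_{ij}$ in $(T_i\oplus T_j)^*$ has dimension four, so there are at most four functionally independent invariants.

\begin{lemma}
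\label{l:rank}
Let $h(x_i,x_j)$ be a vector-valued invariant of a pair, of rank at most three. At a generic point, any linear combination $\xi\cdot dh$ with no $j$ component is zero. In particular, an invariant that depends on only one particle is constant.
\end{lemma}

\begin{proof}
Otherwise (F1) gives $\omega_{ij}=\xi\cdot dh$ on an open set, with analytic coefficients $\xi$. For $Z$ in $D_{ij}$ we have $Z(h)=0$, so $\mathcal L_Z\omega_{ij}=Z(\xi)\cdot dh$, and similarly for second derivatives. All these forms lie in the span of $dh$, which contradicts (N3).
\end{proof}

\begin{lemma}
\label{l:unique}
Let $\Sigma=\pi_i+\pi_j$ be an $\R^r$-valued invariant of a pair, of rank $r$. If $\psi(\Sigma)=f_i(x_i)+f_j(x_j)$, then $\psi$ is affine.
\end{lemma}

\begin{proof}
Let $H_i$ be the image of $d\pi_i$. A mixed derivative shows that the Hessian satisfies $\psi''(H_i,H_j)=0$. If $r\leq3$, Lemma~\ref{l:rank} gives $H_i=H_j=\R^r$ generically, so $\psi''=0$.

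If $r=4$, then $\ker d\Sigma=D_{ij}$, and $H_i,H_j$ are distinct hyperplanes, with annihilators spanned by covectors $\ell_i,\ell_j$. The Hessian maps $H_i$ into $\R\ell_j$ and $H_j$ into $\R\ell_i$, so its rank is at most two. If it does not vanish identically, its image contains one of these covectors, say $\ell_j$, on an open set. The invariant $h=\psi'(\Sigma)$ then has rank at most two, and the span of $dh$ contains $\ell_j\cdot d\Sigma$. This covector is nonzero and has no $j$ component, which contradicts Lemma~\ref{l:rank}.
\end{proof}

\begin{lemma}
\label{l:flat}
Let $\Phi(x_1,x_2,x_3)$ be an $\R^r$-valued invariant. Suppose that each $d_{ij}\Phi$ is onto and that its kernel is independent of the third particle. Then, near a generic point, $\Phi=g(\pi_1(x_1)+\pi_2(x_2)+\pi_3(x_3))$, where $g$ is a local diffeomorphism of $\R^r$.
\end{lemma}

\begin{proof}
Write $\Phi_y=\partial_y\Phi$, and let $H_i$ be the image of $d_i\Phi$. For $u\in T_i$, the map $\partial_u d_{jk}\Phi$ vanishes on $\ker d_{jk}\Phi$, because this kernel is independent of $x_i$. It therefore equals $A(u)\,d_{jk}\Phi$ for a unique $r\times r$ matrix $A(u)$, linear in $u$. This defines a connection $\nabla=d-A$ with
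\begin{equation}
\nabla_u\Phi_v=0\qquad\text{for } u\in T_i\,,\ v\in T_j\,,\ i\neq j\,.
\label{eq:parallel}
\end{equation}
We show that it has neither torsion nor curvature.

\emph{Torsion.} Consider the two-form
\begin{equation}
\tau(y,z)=\nabla_y\Phi_z-\nabla_z\Phi_y=A(z)\Phi_y-A(y)\Phi_z\,.
\end{equation}
It vanishes on $T_i\times T_j$ for $i\neq j$, and also when both $y$ and $z$ lie in $\ker d\Phi$. Taking $y=(u,v,0)\in D_{12}$ and $z=(u',0,w)\in D_{13}$ gives $\tau(u,u')=0$ for all $u\in\ker\omega_{12}$ and $u'\in\ker\omega_{13}$. By (N1) these are distinct planes in the three-dimensional space $T_1$, so the products $u\wedge u'$ span $\wedge^2T_1$. Hence $\tau$ vanishes on $T_1\times T_1$. By symmetry, $\tau=0$.

\emph{Curvature.} Let $R(y,z)=[\nabla_y,\nabla_z]$. By~\eqref{eq:parallel}, $R(y,z)$ annihilates $H_k$ whenever $y$ and $z$ have no $k$ component. If $r\leq3$, Lemma~\ref{l:rank} gives $H_k=\R^r$ generically, and so $R=0$.

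Let $r=4$. Then $\ker d_{ij}\Phi=D_{ij}$, and the $H_k=\ker\ell_k$ are hyperplanes, any two of which span $\R^4$. It follows that $R$ vanishes on each $T_i\times T_i$. For $u\in T_1$, $v\in T_2$, $w\in T_3$ we can write
\begin{equation}
R(u,v)=\rho(u,v)\otimes\ell_3\,,\qquad R(v,w)=\rho(v,w)\otimes\ell_1\,,\qquad R(w,u)=\rho(w,u)\otimes\ell_2\,,
\end{equation}
with $\rho$ vector valued. At a given point the three hyperplanes share a nonzero vector,
\begin{equation}
e=\Phi_{u_0}=\Phi_{v_0}=\Phi_{w_0}\,,\qquad u_0\in T_1\,,\ v_0\in T_2\,,\ w_0\in T_3\,.
\label{eq:triangle}
\end{equation}
Since $\tau=0$, the first Bianchi identity holds:
\begin{equation}
R(v,w_0)\Phi_w+R(w_0,w)\Phi_v+R(w,v)\,e=0\,.
\end{equation}
The second term vanishes because $w_0,w\in T_3$, and the third because $e\in H_1$. Thus $R(v,w_0)$ annihilates $H_3$ as well as $H_1$, and $\rho(v,w_0)=0$ at the point. In the same way, $\rho(w_0,u)=0$.

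Now apply the second Bianchi identity,
\begin{equation}
[\nabla_{w_0},R(u,v)]+[\nabla_u,R(v,w_0)]+[\nabla_v,R(w_0,u)]=0\,,
\end{equation}
to the vector $e$. The terms with derivatives of $\rho$ drop out because $\ell_k(e)=0$, and the terms containing $\rho(v,w_0)$ or $\rho(w_0,u)$ vanish. What remains is
\begin{equation}
\rho(u,v)\,(\nabla_{w_0}\ell_3)(e)=0\,.
\end{equation}
By (F1), $\ell_3\cdot d_1\Phi=\lambda\,\omega_{13}$ with a nonvanishing function $\lambda$. Using~\eqref{eq:parallel} and $(u_0,-w_0)\in D_{13}$, we find
\begin{equation}
(\nabla_{w_0}\ell_3)(e)=\partial_{w_0}\big(\ell_3(\Phi_{u_0})\big)=\lambda\,(\partial_{w_0}\omega_{13})(u_0)\,,
\end{equation}
which is nonzero by (N2). Hence $\rho(u,v)=0$. By symmetry, $R=0$.

\emph{Integration.} Since $R=0$, there is an invertible matrix function $S$ with $dS=AS$. The form $\theta=S^{-1}d\Phi$ satisfies $\partial_y\theta(z)=S^{-1}\nabla_y\Phi_z$. By~\eqref{eq:parallel}, its restriction to $T_i$ depends only on $x_i$, and it is closed because $\tau=0$. Therefore $\theta=d(\pi_1+\pi_2+\pi_3)$. The submersions $\Phi$ and $\pi_1+\pi_2+\pi_3$ have the same kernel, which proves the lemma.
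\end{proof}

The next lemma provides the hypothesis of Lemma~\ref{l:flat} when only one invariant is given.

\begin{lemma}
\label{l:span}
Let $F$ be an invariant of $N\geq4$ particles. For fixed $(x_i,x_j)$, let $B_{ij}$ be the span of $d_{ij}F$ as all the other particles vary. Then $B_{ij}$ is already spanned by varying any one other particle $k$, with the rest fixed at generic values.
\end{lemma}

\begin{proof}
Regard $h=d_{ij}F$ as a function of $x_k$ and of the remaining variables $y$. It takes values in the four-dimensional annihilator of $D_{ij}$. It is an invariant of each pair $k,l\notin\{i,j\}$, because $D_{kl}$ is independent of $x_i$ and $x_j$.

Let $W(y)$ be the span of $h$ as $x_k$ varies. Near a generic $y$ it has constant dimension and depends analytically on $y$. Let $\xi(y)$ be an analytic section of its annihilator, so that $\xi\cdot h=0$ and $\xi\cdot d_kh=0$. Where some component $h^0$ is nonzero, $\tilde h=h/h^0$ is an invariant of the pair $k,l$ of rank at most three. The covector
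\begin{equation}
\xi\cdot d_{kl}\tilde h=(\xi\cdot d_{kl}h)/h^0
\end{equation}
has no $k$ component, so it vanishes by Lemma~\ref{l:rank} and continuity. Differentiating $\xi\cdot h=0$ now gives $(d_l\xi)\cdot h=0$, which also holds where $h=0$. This is true for all $x_k$ and all $l$. The annihilator of $W(y)$ is thus stable under differentiation, so $W$ is locally constant. By analyticity all the values of $h$ lie in it, and $W=B_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:additive}]
(i) By Lemma~\ref{l:rank}, an additive invariant is constant if one of its terms is constant. It is therefore determined, up to a constant, by its restriction to one pair. Among these restrictions choose a maximal functionally independent set, which has at most four elements. Every other restriction is locally a function of them, and this function is affine by Lemma~\ref{l:unique}. The affine relation holds globally by analyticity.

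(ii) Let $\Phi$ be the total momentum, near a point where it has rank four. By (F2), each $d_{ij}\Phi$ is onto. Its kernel is then $D_{ij}$, which is independent of the third particle. Lemma~\ref{l:flat} gives the functions $\pi_i$ on the balls $U_i$. We extend them to $M_i$ below.

(iii) Let $F$ be a nonconstant conserved quantity, and let $I$ be a triple of particles. Freezing the other particles at values $y$ gives conserved quantities $F(\cdot,y)$ of the triple. Choose a maximal functionally independent set of them, and call it $\Phi$. Near a generic point, every $F(\cdot,y)$ is a function of $\Phi$. By (F2), $d_{ij}\Phi$ is onto for $i,j\in I$.

There is at least one particle outside $I$. By Lemma~\ref{l:span}, the components of $d_{ij}\Phi$ therefore span $B_{ij}(x_i,x_j)$ for generic values of the third particle of $I$. Since their rank is constant, they do so for all its values in the ball. Lemma~\ref{l:flat} applies and gives
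\begin{equation}
\Phi=g(\Sigma^I)\,,\qquad \Sigma^I=\sum_{i\in I}\pi^I_i\,,
\end{equation}
where the components of $d(\pi_i^I+\pi_j^I)$ form a basis of $B_{ij}$. The quantity $\Sigma^I=g^{-1}(\Phi)$ is conserved in all collisions within $U$. We repeat this for every triple, shrinking $U$ each time.

If two triples share a pair, their sums restricted to that pair are functions of each other. By Lemma~\ref{l:unique} they differ by an invertible constant matrix and an additive constant. We can thus normalize the triples $\{1,2,k\}$ to have the same $\pi_1$ and $\pi_2$, which defines $\pi_k$ for all $k$. The triple $\{1,k,l\}$ is related to $\{1,2,k\}$ and $\{1,2,l\}$ by matrices $L$ and $L'$ with $(L-L')\,d\pi_1=0$. Lemma~\ref{l:rank} gives $(L-L')\,d\pi_2=0$ as well, and so $L=L'$. Hence $\pi_k+\pi_l$ is conserved in the collisions of $k$ and $l$, and $\sum_i\pi_i$ is conserved within $U$.

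Since $d(\pi_1+\pi_2)$ is onto, the kernel of $d\sum_i\pi_i$ is spanned by the kernels of $d(\pi_1+\pi_2+\pi_k)$ in $T_1\oplus T_2\oplus T_k$. The differential $dF$ vanishes on each of them. Thus $F$ is locally a function of $\sum_i\pi_i$.

\emph{Extension to all momenta.} Fix $j\neq i$. For $x_i\in M_i$, consider the linear equations
\begin{equation}
\theta_i(u)=-d\pi_j(v)\qquad\text{for all } x_j\in U_j\,,\ (u,v)\in D_{ij}(x_i,x_j)\,.
\end{equation}
On $U_i$ they are solved by $\theta_i=d\pi_i$. By (R), every point of $M_i$ lies in a ball on which three of these equations determine an analytic $\theta_i$. If the ball meets an open set where the whole system is solvable, the other equations hold on all of it by analyticity, since a submanifold of codimension two does not disconnect the domain. As $M_i$ is connected, the system has a unique analytic solution everywhere. This solution is closed by analyticity and exact by simple connectedness, so $\pi_i$ extends to $M_i$.

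The conservation of $\pi_i+\pi_j$ holds on an open subset of $C_{ij}$, and hence on all of it. Functional dependence extends by analyticity too. For invariants the argument is the same, with the vanishing of differentials on $D_{ij}$ in place of conservation.

\emph{Failure of (iii) for $N=3$.} Let $E_i=(m_i^2+\vec p_i^{\,2})^{1/2}$ and $g_i=\exp(\mathrm i\,\vec\sigma\cdot\vec p_i/\Lambda)\in SU(2)$, with the momenta near a generic configuration and $\Lambda$ large. Let the pairs $(i,j)=(1,2),(2,3),(3,1)$ conserve $E_i+E_j$ and $g_ig_j$. These laws tend to those of SR, and $F=\operatorname{tr}(g_1g_2g_3)$ is conserved by the cyclicity of the trace.

As $\vec p_3$ varies, $d_{12}F$ and $d(E_1+E_2)$ span four dimensions. If $F$ were a function of $\Sigma$, we would therefore have $r=4$, and vectors as in~\eqref{eq:triangle} would exist for $\Phi=\Sigma$. Write them as $\delta g_i=a_ig_i$, with $a_i\neq0$ in $su(2)$. The conservation laws require $a_i=g_ia_jg_i^{-1}$ and $\delta E_i=\delta E_j$ for the three pairs. In particular, $a_1$ commutes with $g_1g_2g_3$. As $\Lambda\to\infty$, the three variations $\delta\vec p_i$ then become equal and parallel to $\vec p_1+\vec p_2+\vec p_3$. The condition $\delta E_1=\delta E_2$ tends to
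\begin{equation}
(\vec p_1/E_1-\vec p_2/E_2)\cdot(\vec p_1+\vec p_2+\vec p_3)=0\,,
\end{equation}
which is false at a generic configuration. So $F$ is not a function of $\Sigma$ for large $\Lambda$.
\end{proof}

\section{Derivation of the dispersion relation}
\label{app:SR}

We prove Theorem~\ref{th:SR}. Apply Theorem~\ref{th:additive}(ii) to three particles of types $a,c,c$. By Lemma~\ref{l:unique}, the composite part of $\Sigma$ can be normalized to $P_1+P_2$. This defines $\pi_a$ up to a constant, and $\pi_a+P$ is conserved on $C_{ac}$. For particles of types $a,b,c$, Lemma~\ref{l:unique} shows that $\Sigma$ restricts to $L(\pi_a+P)$ and $L'(\pi_b+P)$, up to constants, with $L$ and $L'$ invertible. Comparing the dependence on $P$ gives $L=L'$. Hence $\pi_a+\pi_b$ is conserved on $C_{ab}$.

It remains to use (L). Near a generic configuration satisfying (N1)--(N3), $p=\pi_a(x)$ embeds $M_a$ as a hypersurface of $\R^4$. Let $n(p)$ be its Minkowski normal, and let $S_K$ be the surface of values of $p$ with $p+P=K$. We can take $\omega_{ca}=n\cdot dP=n\cdot dK$. By (N2), the direction of $n$ immerses $S_K$ as a surface in the projective space $\R P^3$. By (N3), no open piece of this surface lies in a plane.

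Suppose that $\delta x$ depends only on the initial state. The other case follows by exchanging initial and final states. Write $\delta p=Jp+Y_J$. Since the transformation preserves $p+P=p'+P'$, we have $\delta p'=Jp'+Y_J$. Fix the initial state, and with it $Y_J$. The vector $\delta p'$ is tangent to the hypersurface, so
\begin{equation}
n(p')\cdot(Jp'+Y_J)=0\qquad\text{for all } p'\in S_K\,.
\label{eq:tangent}
\end{equation}
For the six generators together, this says that $p'\wedge n(p')=\mathsf Y\,n(p')$ on $S_K$, with a fixed linear map $\mathsf Y:\R^4\to\wedge^2\R^4$.

The components of $W(n)=n\wedge\mathsf Yn\in\wedge^3\R^4$ are then quadratic forms vanishing on a nonplanar surface in $\R P^3$. A nonzero quadratic form with this property is irreducible. Two such forms are proportional, since distinct irreducible quadrics meet in at most a curve. Thus $W(n)=Q(n)W_0$, with $Q$ a scalar quadratic form and $W_0$ constant. The identity $n\wedge W(n)=0$, valid for all $n\in\R^4$, forces $Q=0$ or $W_0=0$. Therefore $n\wedge\mathsf Yn=0$ for all $n$.

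In a basis $e_\mu$, this gives $\mathsf Ye_\mu=b_\mu\wedge e_\mu$ for some vectors $b_\mu$, and then $(b_\mu-b_\nu)\wedge e_\mu\wedge e_\nu=0$ (no sums). The $\sigma$ component of $b_\mu$ is therefore the same for all $\mu\neq\sigma$. Calling it $b^\sigma$, we obtain $\mathsf Yn=b\wedge n$. So all the normal lines through $S_K$ meet at one point $b(K)$:
\begin{equation}
\big(p-b(p+P)\big)\wedge n(p)=0\,.
\label{eq:center}
\end{equation}
This point is determined by two nonparallel normal lines, and so it is analytic in $K$.

Varying $P$ in~\eqref{eq:center} shows that the differential $db(K)$ maps $P^\perp$ into $\R\,n(p)$ for every $p\in S_K$, where $P=K-p$. In particular, its rank is at most two. If it were nonzero, it could vanish on $P^\perp$ for at most one $P$. Then $n(p)$ would lie in its image for generic $p\in S_K$, which contradicts nonplanarity. Hence $b$ is constant, and we absorb it into $\pi_a$.

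Equation~\eqref{eq:center} now says that $p$ is normal to the hypersurface, so $p^2$ is constant. No other additive constant gives this property, because $n$ does not have a fixed direction. With $Y_J$ defined in the new variables, Eq.~\eqref{eq:tangent} becomes $p'\cdot Y_J=0$ on $S_K$, and nonplanarity gives $Y_J=0$. Both $p^2=m_a^2$ and $\delta p=Jp$ extend to all momenta by analyticity. \qed

\section{Additive invariants of isotropic composition laws}
\label{app:kappa}

For a rotationally invariant pair, the additive invariants modulo constants carry a representation of $SO(3)$ of dimension at most four. It consists of scalars and at most one vector. Averaging over rotations brings them to the forms
\begin{equation}
f(|\vec p\,|)+\tilde f(|\vec q\,|)\qquad\text{and}\qquad a(|\vec p\,|)\,\vec p+b(|\vec q\,|)\,\vec q\,.
\end{equation}
Two independent scalars would have rank two by Theorem~\ref{th:additive}(i), but rank at most one in $\vec p$ alone. Lemma~\ref{l:rank} excludes this, so there is at most one scalar.

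For the law~\eqref{eq:kappa}, the composition is associative and satisfies $\Pi(p\oplus q)=\Pi(p)\Pi(q)$, and the antipode is~\cite{Borowiec}
\begin{equation}
\hat p_0=-p_0+\frac{\vec p^{\,2}}{\Lambda\Pi(p)}\,,\qquad \hat p_i=-\frac{p_i}{\Pi(p)}\,,\qquad\text{with}\qquad \hat p^2=p^2\,,\qquad \Pi(\hat p)=\frac1{\Pi(p)}\,.
\end{equation}
The scalar invariant is therefore $\ln\Pi(p)+\ln\Pi(q)$.

To look for a vector invariant, take $\delta\vec p$ and $\delta\vec q$ orthogonal to both $\vec p$ and $\vec q$. The energies and $\vec p\cdot\vec q$ do not change to first order, so this deflection is allowed when $\Pi(q)\,\delta\vec p+\delta\vec q=0$. Invariance requires $a(|\vec p\,|)=b(|\vec q\,|)\Pi(q)$, so $a$ is constant and the invariant is $a\,(p\oplus q)_i/\Pi(q)$. Generic deflections conserve $p\oplus q$ and change $q_0$, and hence $a=0$.

The same argument applies to a law $p\oplus q=\beta p+\gamma q$, with $\beta$ and $\gamma$ functions of $p\cdot q$ whose ratio is not constant, as in Snyder kinematics. The transverse deflections require $a(|\vec p\,|)\gamma=b(|\vec q\,|)\beta$, which gives $a=b=0$. These models have no total momentum for three particles either.

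Finally, put $\Pi=\Pi(p)$ and $\Pi'=\Pi(p')$, with $p^2=p'^2=m^2$, so that $\Pi'-\Pi=(p_0'-p_0)/\Lambda$. Then
\begin{equation}
(p'\oplus\hat p)_0=\frac{p_0'}{\Pi}-\frac{p_0}{\Pi'}+\frac{\vec p^{\,2}-\vec p\cdot\vec p\,'}{\Lambda\Pi\Pi'}
=\frac{p_0'-p_0}{\Pi}+\frac{p\cdot p'-m^2}{\Lambda\Pi\Pi'}\,,\qquad
(p'\oplus\hat p)_i=\frac{p_i'-p_i}{\Pi}\,.
\label{eq:transfer}
\end{equation}
For the other ordering, using $\Pi(\hat p)=1/\Pi$,
\begin{equation}
(\hat p\oplus p')_0=\hat p_0\Pi'+p_0'\Pi-\frac{\vec p\cdot\vec p\,'}{\Lambda}=\frac{p_0'-p_0}{\Pi}+\frac{p\cdot p'-m^2}{\Lambda}\,.
\end{equation}
Since $(p_0'-p_0)/\Pi=\Lambda(z-1)$ and $\Delta\mathcal E=P_0'-P_0+\Lambda\ln z$, Eq.~\eqref{eq:loss} follows.

Equation~\eqref{eq:transfer} also gives the planes of small-angle deflections. They are defined by $\Pi(p)\,d\hat p=dq/\Pi(q)$ for two elementary particles, and by $dP=-dp/\Pi(p)$ or $dP=\Pi(p)\,d\hat p$ for the two mixed laws. Their projections are those of SR, with $p$ replaced by $-\hat p$ where the antipode appears. Condition (R) therefore holds at all energies.

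\end{document}
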